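\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ic}[1]{\mathfrak{#1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Prho}{\mathbb{P}\bar{\rho}_{E,p}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{intro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Galois representations attached to $\Q$-curves\\ over real quadratic fields}
\author{Claude}
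\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellenberg proved a surjectivity theorem for the mod $p$ representations of $\Q$-curves of degree $d$ over an imaginary quadratic field. We prove it, with an explicit bound on $p$, over a real quadratic field $K$ whenever $d$ is square-free, prime to the discriminant and not a sum of two squares, apart from thirteen pairs $(K,d)$. This includes odd prime degrees inert in $K$, for which the Jacobian used by Ellenberg is expected to have no quotient of rank $0$. The proof combines class field theory with Mazur's method, applied to CM factors of the Jacobian of a modular curve of full level $p$.
\end{abstract}

\section{Introduction}

Ellenberg's solution of $A^4+B^2=C^p$ for $p\geq 211$ rests on a theorem about Galois images \cite{E}. The remaining exponents were settled by Bennett, Ellenberg and Ng \cite{BEN}. The theorem about images is the subject of this paper.

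An elliptic curve $E$ over a quadratic field $K$ is a {\em $\Q$-curve of degree $d$} if it has a cyclic isogeny of degree $d$ to its conjugate. For $p\nmid d$ it gives a representation $\Prho:G_\Q\to\PGL_2(\F_p)$. Let $d>1$ be square-free and $K$ imaginary. Theorem 3.14 of \cite{E} provides an effective $M_{K,d}$ such that $\Prho$ is surjective for $p>M_{K,d}$, unless $E$ has potentially good reduction away from $6$.

The proof needs a rank $0$ quotient of the Jacobian of a twist of $X_0(d)\times_{X(1)}X^{ns}(p)$. If $K$ is real and $d$ is a prime inert in $K$, all the candidate $L$-functions have sign $-1$. Ellenberg points out in \cite[Remark 3.7]{E} that his method then meets the same obstacle as in Serre's uniformity problem over $\Q$. We get past this obstacle for odd $d$.

\begin{intro}[Theorem \ref{th:main}]
Let $K$ be a real quadratic field of discriminant $D$. Let $d$ be a square-free positive integer, prime to $D$, with a prime factor congruent to $3$ mod $4$. Suppose that
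\begin{equation}
dD\notin\{15,24,35,51,88,91,115,123,187,235,267,403,427\}.
\label{eq:list}
\end{equation}
Let $h$ be the largest class number of an imaginary quadratic field whose discriminant divides $dD$. Then for every prime $p>(dD)^{8h}$ and every $\Q$-curve $E/K$ of degree $d$, either
\begin{itemize}
\item $\Prho:G_\Q\to\PGL_2(\F_p)$ is surjective, or
\item $E$ has potentially good reduction away from $6$.
\end{itemize}
\end{intro}

The congruence condition is automatic when $d$ is an odd prime inert in $K$ and $E$ has no complex multiplication. Indeed, if $d\equiv1\pmod 4$, the modular unit $u=(\eta(\tau)/\eta(d\tau))^6$ on $X_0(d)$ satisfies $u\cdot(u\circ w_d)=d^3$, so $d$ would be a norm from $K$. For a given field the proof yields a much better bound than the one displayed. For example, $p>1.6\cdot10^7$ suffices when $K=\Q(\sqrt{13})$ and $d=3$.

For imaginary $K$, Le Fourn \cite{LF} made Ellenberg's theorem explicit and removed the condition on the reduction. For real $K$, Bars and Dieulefait \cite{BD} treated semistable curves, and also composite degrees divisible by $2,3,5,7$ or $13$. Lemos \cite{Le} treated curves with an additional isogeny, and \cite{LF2} supplies the non-vanishing needed for small $d$ when the sign is favourable.

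Very recently Alp\"oge and a collaborator announced a proof of Serre's uniformity conjecture over all number fields; see \cite[\S1.4]{T}, and \cite[\S1]{BMV} for its formal verification. That result gives surjectivity for all non-CM curves over a quadratic field once $p\nmid D$ and $p>16\cdot2^{2^{2^{20}}}$. Relative to it, what is new here is the size of the bound, which is smaller whenever $dD<2^{10^6}$. We make no use of the announcement.

The case to be excluded is that of an image in the normalizer of a non-split Cartan subgroup. Such an image determines an imaginary quadratic field $F$. In Section 2 we note that $F$ has bounded discriminant, because $X_0(d)$ has no elliptic points of order $2$. We then compare Frobenius eigenvalues with class field theory, in the manner of Serre \cite{Se}, Momose \cite{Mo} and Larson--Vaintrob \cite{LV}. This leaves only $F=\Q(\sqrt{-d})$ of class number one, a case which does have CM points. In Section 3 we pass to full level $p$, where Hecke's theta series for $F$ appear. Their Hecke characters have both signs. In Section 4 we find non-zero central values by averaging, as in Rohrlich \cite{Ro}, and apply Mazur's formal immersion argument \cite{Ma}.

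One would like a small absolute bound, valid for all quadratic $\Q$-curves without complex multiplication. We do not obtain this. Our bound depends on $K$ and $d$, the alternative of potentially good reduction remains, and we say nothing about $d=2$ or about the pairs excluded in \eqref{eq:list}.

\section{$\Q$-curves with non-split Cartan structure}

Let $K$ be a real quadratic field with discriminant $D$, character $\chi_K$ and non-trivial automorphism $\sigma$. Let $d$ be square-free and prime to $D$, and let $r\equiv3\pmod4$ be a prime factor of $d$. Put $\Delta=dD$, so that $\Delta\geq15$. We regard $\Qbar$ as a subfield of $\C$, and Frobenius elements are arithmetic.

Let $E/K$ be a $\Q$-curve of degree $d$ without complex multiplication. The isogeny $\mu:E^\sigma\to E$ of degree $d$ is unique up to sign. Hence the subgroup $H$ of order $r$ in the kernel of its dual is stable under $G_K$. For $g\in G_\Q$ put $\epsilon(g)=0$ if $g\in G_K$ and $\epsilon(g)=1$ otherwise, and let
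\[
\rho(g)=\mu^{\epsilon(g)}\circ g\in\GL(E[p]).
\]
The map $\rho$ is multiplicative up to scalars, and its projectivization is $\Prho$.

Until Theorem \ref{th:main} we assume that $p>13$, that $p\nmid\Delta$, and that $\rho$ takes values in the normalizer $C^+$ of a non-split Cartan subgroup $C$. The order of $C^+$ is prime to $p$. If the ratio of the eigenvalues of an element of $C^+$ lies in $\F_p$, then it is $\pm1$. Complex conjugation lies in $G_K$ and has eigenvalues $1$ and $-1$, so it does not map into $C$. Thus $\rho^{-1}(C)=G_F$ for an imaginary quadratic field $F$. Let $\OO$ be its ring of integers and $h_F$ its class number.

\begin{lem}\label{le:local}
Let $\ell\neq p$ be prime, and let $I_\ell\subset G_\Q$ be an inertia group at $\ell$.
\begin{itemize}
\item[(a)] If $E$ has potentially multiplicative reduction above $\ell$, then $\ell$ splits in $K$, $\ell\equiv\pm1\pmod p$, and the valuation of $j(E)$ at each prime above $\ell$ is divisible by $p$.
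\item[(b)] Otherwise, let $g$ be a Frobenius element at $\ell$. The characteristic polynomial of $\rho(g)$ is the reduction of a polynomial $X^2-aX+\ell d^{\epsilon(g)}\in\Z[X]$ of non-positive discriminant.
\item[(c)] For $g\in I_\ell$, the matrix $\rho(g)^6$ is scalar. If $\ell\neq r$ and $g\in I_\ell\cap G_K$, then $g^3$ acts on $E[p]\oplus H$ as $\pm1$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose the reduction is potentially multiplicative. The valuations of $j(E)$ and $j(E^\sigma)$ are in the ratio $d_1:d_2$ with $d_1d_2=d$. They are therefore different, and $\ell$ splits in $K$. By the theory of the Tate curve, Frobenius has eigenvalue ratio $\ell$, and inertia acts unipotently up to sign. Since $C^+$ has no element of order $p$, we get (a), and (c) in this case.

Suppose the reduction is potentially good. An element $g$ inducing $x\mapsto x^{\ell^n}$ on the residue field, with $n\geq0$, reduces to the $\ell^n$-power Frobenius isogeny from the reduction of $E$ to that of $E^g$. So $\mu^{\epsilon(g)}\circ g$ reduces to an endomorphism of degree $\ell^nd^{\epsilon(g)}$. This proves (b).

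If $g\in I_\ell$, some power of this endomorphism is an integer, so $\mathrm{trace}^2/\mathrm{degree}$ lies in $\{0,1,2,3,4\}$. The value $2$ is impossible because $d\neq2$. Hence the sixth power is an integer. If also $g\in G_K$ and $\ell\ne r$, the endomorphism is an automorphism preserving $H$. It cannot have order $4$, because $-1$ is not a square mod $r$. So its cube is $\pm1$.
\end{proof}

\begin{lem}\label{le:atp}
The prime $p$ is inert in $F$. Let $k=\OO/p$, and let $\theta_2:I_p\to k^\times$ be the fundamental character of level $2$. One can identify $C\cup\{0\}$ with $k$ in such a way that, for some character $\nu:I_p\to\{\pm1\}$ and all $g\in I_p$, the element $g^3$ acts on $H$ as $\nu(g)$ and on $E[p]$ as $\nu(g)\theta_2(g)^3$.
\end{lem}

\begin{proof}
We have $I_p\subset G_K$. As above, no element of $I_p$ acts on $T_rE$ with order $4$. So the twist of $E$ by some $\nu:I_p\to\{\pm1\}$ becomes semistable over the cubic extension $L$ of $\Q_p^{ur}$. We use \cite[\S\S1.10--1.12]{Se}.

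Ordinary or multiplicative reduction would give an element of $C^+$ whose eigenvalue ratio is the cube of a generator of $\F_p^\times$. This is impossible, so the reduction is supersingular. If the Newton polygon of $[p]$ had two slopes, there would be $p$-torsion points of valuation $i/(p^2-p)$ with $i\in\{1,2\}$, where $L$ has value group $\Z$. Then $p$ would divide $|C^+|$. So there is one slope, and $\nu(g)\rho(g)^3$ has eigenvalues $\theta_2(g)^3$ and $\theta_2(g)^{3p}$.

The projective image of $I_p$ is therefore cyclic of order greater than $2$, and $\rho(I_p)\subset C$. Conjugation by Frobenius raises this image to the $p$th power, that is, inverts it. Thus Frobenius does not map into $C$, and $p$ is inert in $F$.
\end{proof}

By these lemmas, for each prime $\ell\neq r$ the character of $F$ is trivial on $I_\ell\cap G_K$. Consequently {\em the discriminant of $F$ divides $\Delta$}. Moreover $\psi=\rho/\bar\rho$ is a character $G_F\to k^\times$, where the bar denotes conjugation in $k$, and $\psi^6$ is unramified outside $p$. Class field theory gives
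\begin{equation}
\psi^6((\alpha))\equiv(\alpha/\bar\alpha)^6\pmod p
\qquad(\alpha\in\OO\text{ prime to }p).
\label{eq:cft}
\end{equation}
If every prime factor of $d$ ramifies in $F$, we write $\ic{d}$ for the ideal of norm $d$.

\begin{lem}\label{le:class}
Let $\ic{l}$ be a split prime of $F$, of norm $\ell$ and of order $m$ in the class group. Let $g\in G_F$ be a Frobenius element at $\ic{l}$, and suppose $p>9(d\ell)^{2m}$. If $\epsilon(g)=0$, then $\ic{l}$ is principal. If $\epsilon(g)=1$, then $\ic{d}$ exists and $\ic{l}\ic{d}$ is principal.
\end{lem}

\begin{proof}
By Lemma \ref{le:local}(a) the reduction at $\ell$ is potentially good. Let $\pi$ be a complex root of the polynomial in Lemma \ref{le:local}(b), and let $\ic{l}^m=(\alpha)$. The rational numbers
\[
x=(\pi/\bar\pi)^m+(\bar\pi/\pi)^m,\qquad y=\alpha/\bar\alpha+\bar\alpha/\alpha
\]
lie in $[-2,2]$ and have denominators dividing $(d\ell)^m$. By \eqref{eq:cft}, $\psi(g)^m$ and $\alpha/\bar\alpha$ differ by a sixth root of unity in $k$. So $p$ divides the numerator of one of the four numbers
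\[
x\pm y,\qquad x^2\pm xy+y^2-3.
\]
These numerators are at most $9(d\ell)^{2m}$ in absolute value, so one of the numbers is zero. After replacing $\pi$ by $\bar\pi$ if necessary, we obtain $(\pi/\bar\pi)^{6m}=(\alpha/\bar\alpha)^6$.

The right side is irrational, so $\pi\in F$, and $\pi/\bar\pi$ generates $\ic{l}/\bar{\ic{l}}$. Hence $(\pi)\ic{l}^{-1}$ is an integral ideal of norm $d^{\epsilon(g)}$ which is equal to its conjugate.
\end{proof}

\begin{prop}\label{pr:field}
Suppose $p>\Delta^{8h_F}$. Then $d$ is prime, and either $F=\Q(\sqrt{-d})$ and $h_F=1$, or $F$ has discriminant $-\Delta$ and $h_F=2$.
\end{prop}

\begin{proof}
Lemma \ref{le:class} applies to all split primes of norm at most $\Delta^3/12$. We claim that they generate the class group. By Minkowski's bound it is enough to account for the ramified primes. Write $F=\Q(\sqrt{-n})$ with $n$ square-free. If $n\equiv1\pmod4$, then $(1+\sqrt{-n})$ is the prime above $2$ times an ideal of norm $(n+1)/2$, which is prime to $2n$. If $q$ is a prime factor of $n$, then $(q+\sqrt{-n})$ is the prime above $q$ times an ideal of norm $q+n/q\leq n+1$, which is prime to $n$. The claim follows. So the class group is trivial or generated by $\ic{d}$.

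Now $\chi_K\circ\N$ is a non-trivial ray class character of $F$ modulo $\Delta$. Suppose it is ramified. Then $\chi_K(\N\alpha)=-1$ for some $\alpha\in\OO$ prime to $\Delta$. Reducing $\alpha$ modulo $\Delta$, we may assume that
\[
\N\alpha\leq\Delta^2(1/4+\Delta/16)\leq\Delta^3/12.
\]
Counted with multiplicity, an odd number of the prime factors of $\alpha$ are split primes with $\epsilon(g)=1$, and the others are principal. So $\ic{d}$ exists and is principal. Then $h_F=1$, only one prime ramifies in $F$, and $F=\Q(\sqrt{-d})$ with $d=r$.

Suppose instead that $\chi_K\circ\N$ is unramified. Then $h_F=2$, so $\ic{d}$ exists. By genus theory the discriminant of $F$ is divisible by $D$ and has just two prime factors. It is therefore $-\Delta$, and $d=r$.
\end{proof}

By the determination of the imaginary quadratic fields of class number $2$ \cite{St}, the second alternative occurs only for the values of $\Delta$ listed in \eqref{eq:list}.

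\section{A twisted modular curve and the CM part of its Jacobian}

In this section $d=r$, and $F=\Q(\sqrt{-d})$ has class number one. Put $\delta=\sqrt{-d}$ and $\ee(x)=e^{2\pi ix/p}$.

Let $E_0/\Q$ be an elliptic curve with complex multiplication by $\OO$ and good reduction outside $d$, and let $\omega_0$ be an invariant differential. For $d>3$ we take the curve $A(d)$ of \cite{Gr}, whose Hecke character is $\Psi((\alpha))=\left(\frac{\alpha}{\delta}\right)\alpha$, the symbol being the quadratic residue symbol. For $d=3$ we take a curve of conductor $27$, and the same formula holds up to a cube root of unity. Let $z_0:G_F\to k^\times$ give the action on $E_0[p]$. It sends Frobenius at $\ic{l}$ to $\Psi(\ic{l})$, and it restricts to $\theta_2$ on $I_p$.

Let $Y/\Q$ be the complete modular curve classifying $(E',x,y_1,y_2)$, where $x$ is a point of order $d$, taken up to multiplication by squares, and $(y_1,y_2)$ is a basis of $E'[p]$. Its geometric components are indexed by $a\in\F_p^\times$, and its non-cuspidal complex points are
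\[
[\tau,a]=\bigl(\C/(\Z\tau+\Z),\ 1/d,\ a\tau/p,\ 1/p\bigr).
\]
The group $\GL_2(\F_p)$ acts on $Y$ by left multiplication on the column $(y_1,y_2)^t$. For $z=u+v\delta\in k^\times$ put
\[
m(z)=\begin{pmatrix}u&-dv\\ v&u\end{pmatrix}.
\]

Let $w$ send $(E',x,y_1,y_2)$ to $(E'/\langle x\rangle,x',y_1,y_2)$, where $x'$ is the image of a $d$-torsion point whose Weil pairing with $x$ is a fixed primitive $d$th root of unity. Since $x'$ matters only up to squares, $w$ is defined over $F$. It commutes with $\GL_2(\F_p)$, and $w^2=m(-d)$. So $\iota=m(\delta)^{-1}w$ is an involution.

Choose a generator $x$ of $H$ and a non-zero $y_2\in E[p]$. Put $y_1=\delta y_2$, using the identification of Lemma \ref{le:atp}, and let
\[
P=(E,x,y_1,y_2)\in Y(\Qbar).
\]
The next lemma describes the twist of $Y$ on which $P$ is an $F$-rational point.

\begin{lem}\label{le:twist}
There is a character $\zeta:G_F\to k^\times$ with $\N\zeta=\zeta^6=1$ such that
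\[
gP=\iota^{\epsilon(g)}\,m\bigl(z_0(g)\zeta(g)\bigr)P\qquad(g\in G_F).
\]
Moreover $\zeta^3$ is the restriction of a real Dirichlet character $\chi_E$ of conductor dividing $D$.
\end{lem}

\begin{proof}
Up to squares, the generators of $H$ are $\pm x$. Using the automorphism $-1$ of $E$, we find that $w^{\epsilon(g)}gP=m(\pm\rho(g))P$. Thus $gP=\iota^{\epsilon(g)}m(z(g))P$, where $z(g)=\pm\delta^{-\epsilon(g)}\rho(g)$. The group $\langle\iota\rangle\times k^\times$ commutes with $G_F$, and the stabilizer of $P$ in it is trivial because $E$ has no complex multiplication. So $z$ is a character. Put $\zeta=z/z_0$. Both $\N z$ and $\N z_0$ are the cyclotomic character, so $\N\zeta=1$.

By Lemmas \ref{le:local}(c) and \ref{le:atp}, $\zeta^3$ is trivial on $I_\ell\cap G_K$ for every $\ell\neq d$. Hence $\zeta^6$ is unramified outside $\delta$. Also $\zeta^{12}=(\psi\bar z_0/z_0)^6$ is unramified at $\delta$, so $\zeta^{12}=1$. The ray class groups of $F$ modulo powers of $\delta$ have odd order, and therefore $\zeta^6=1$.

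Let $c$ be complex conjugation. Then $cP=nP$ for a matrix $n$ which conjugates each $m(z)$ to $m(\bar z)$. Each of $c$ and $n$ conjugates $\iota$ to $m(-1)\iota$. So $n^{-1}c$ fixes $P$ and commutes with $\iota$, and it follows that $z(cgc)=\overline{z(g)}$. The same identity holds for $z_0$. Thus the character $\zeta^3$ is invariant under $c$, and it extends to a real character of $G_\Q$. One of the two extensions is unramified at $d$. It is trivial on every $I_\ell\cap G_K$, so its conductor divides $D$.
\end{proof}

For a function $\Phi:k\times\F_p^\times\to\Qbar$, let $\omega_\Phi$ be the differential given on the component $a$ by
\[
\omega_\Phi=\sum_{\alpha\in\OO}\alpha\,\Phi(\alpha,a)\,q^{\N\alpha}\,\frac{dq}{q},\qquad q=\ee(\tau).
\]
These are Hecke's binary theta series, and they are holomorphic differentials on $Y$. For $z\in k^\times$ put $U_z\Phi(\alpha,a)=\Phi(z\alpha,a\N z)$.

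We recall the transformation law \cite{He} in the language of the Weil representation. A matrix $m=(m_{ij})$ of determinant $n$ sends $[\tau,a]$ to $[\gamma\tau,na]$, where $\gamma\in\Gamma_1(d)$ and
\[
\gamma\equiv\begin{pmatrix}m_{11}/n&m_{12}/(na)\\ am_{21}&m_{22}\end{pmatrix}\pmod p.
\]
The law then states that $m^*\omega_\Phi=\omega_{m^*\Phi}$, for a right action of $\GL_2(\F_p)$ on functions which commutes with the $U_z$. A scalar $s$ acts as $U_s$, and if $m_{21}\neq0$ then
\begin{equation}
m^*\Phi(\beta,a)=-\frac1p\sum_{\alpha\in k}
\ee\Bigl(\frac{n^{-1}m_{11}\N\alpha-\Tr(\alpha\bar\beta)+m_{22}\N\beta}{am_{21}}\Bigr)\Phi(\alpha,na).
\label{eq:weil}
\end{equation}

Similarly $w[\tau,a]=m(d)[\gamma(d\tau),a/d]$, where now $\gamma\equiv1$ mod $p$ and $\gamma\equiv\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ mod $d$. This $\gamma$ acts by the Fourier transform on the $d$-part of the discriminant group $\delta^{-1}\OO/p\OO$, and trivially on the $p$-part. Up to a constant independent of $\Phi$ and $a$, it replaces the sum over $\OO$ by the sum over $\delta^{-1}\OO$. Substituting $\alpha=\beta\delta/d$ gives
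\begin{equation}
w^*\omega_\Phi=s_0\,\omega_{U_\delta\Phi}
\label{eq:w}
\end{equation}
for a constant $s_0$. Since $w^2=m(-d)$, we have $s_0=\pm1$.

Let $J$ be the Jacobian of $Y$, and put $\HH=\Hom_{\Qbar}(J,E_0)\otimes_\OO\Qbar$. The map $\phi\mapsto\phi^*\omega_0$ embeds $\HH$ in the space of differentials on $Y$. By Shimura \cite[Theorem 1]{Sh}, the abelian variety attached to a weight $2$ theta series of $F$ is isogenous over $\Qbar$ to a power of $E_0$. So each $\omega_\Phi$ comes from a unique $\phi_\Phi\in\HH$. The group $G_F$ acts $\Qbar$-linearly on $\HH$, through a finite quotient.

\begin{lem}\label{le:hom}
For $g\in G_F$ we have $g\phi_\Phi=\phi_{\Phi'}$, where $\Phi'=U_{z_0(g)}^{-1}\Phi$.
\end{lem}

\begin{proof}
We may assume that $U_z\Phi=\theta(z)\Phi$ for a character $\theta$. By Chebotarev's theorem we may also assume that $g$ is Frobenius at a split prime $\ic{l}$ of large norm $\ell$. Put $\pi=\Psi(\ic{l})$. The Hecke correspondence, which sums over the quotients by subgroups of order $\ell$, is
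\[
T_\ell[\tau,a]=\sum_{b\bmod\ell}[(\tau+pb)/\ell,\ a\ell]+m(\ell)[\ell\tau,\ a/\ell].
\]
The first part selects the $\alpha$ divisible by $\pi$ or $\bar\pi$, and the second counts again those divisible by both. Hence $\omega_\Phi$ has eigenvalue $\pi\theta(\pi)+\bar\pi\theta(\bar\pi)$.

On the other hand, Frobenius on the reduction of $E_0$ is $\pi$. The Eichler--Shimura relation therefore gives $T_\ell^*=\pi g^{-1}+\bar\pi g\,m(\ell)^*$ on $\HH$. If $u$ is an eigenvalue of $g^{-1}$ occurring in $\phi_\Phi$, it follows that $\pi u$ is $\pi\theta(\pi)$ or $\bar\pi\theta(\bar\pi)$. As $\pi/\bar\pi$ is not a root of unity, $u=\theta(\pi)$.
\end{proof}

For $\phi\in\HH$, let $\phi(P)\in E_0(\Qbar)\otimes_\OO\Qbar$ be the image of the difference between $P$ and a cusp on its component. By the Manin--Drinfeld theorem the choice of cusp is immaterial. Put
\[
A_z=m(z)^*U_z^{-1},\qquad B=\{b\in k^\times: b^3=\N b=1\}.
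\]
Then $z\mapsto A_z$ is a representation of the cyclic group $k^\times/\F_p^\times$ of order $p+1$.

\begin{prop}\label{pr:eigen}
Let $\kappa$ be a character of $k^\times/\F_p^\times$. Suppose that $A_z\Phi=\kappa(z)\Phi$ for all $z$, and that $m(b)^*\Phi=\Phi$ for $b\in B$. Then $G_F$ acts on $\phi_\Phi(P)$ by the character $(\kappa\circ z_0)\chi$, where $\chi=\chi_E$ if $\kappa(\delta)=s_0$ and $\chi=\chi_E\chi_K$ otherwise.
\end{prop}

\begin{proof}
By Lemmas \ref{le:twist} and \ref{le:hom}, $g(\phi_\Phi(P))=(g\phi_\Phi)(gP)$ is the value at $P$ of the element of $\HH$ with differential
\[
(\iota^*)^{\epsilon(g)}\,m(\zeta(g))^*\,\omega_{A_{z_0(g)}\Phi}.
\]
We have $\zeta(g)\in\chi_E(g)B$, and $m(-1)$ acts on $\omega_\Phi$ as $-1$. By \eqref{eq:w}, $\iota$ acts on $\omega_\Phi$ as $s_0\kappa(\delta)$.
\end{proof}

\section{Good reduction for $\Q$-curves over real quadratic fields}

\begin{prop}\label{pr:cm}
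Suppose that $d$ is prime, that $F=\Q(\sqrt{-d})$ has class number one, and that $p>10^4\Delta^2$. Then $E$ has potentially good reduction at every prime.
\end{prop}

We need a formal immersion and a supply of non-zero $L$-values. Call a character $\kappa$ of $k^\times/\F_p^\times$ {\em admissible} if $\kappa(u)=u$ for every cube root of unity $u\in\OO$. This is a condition only when $d=3$.

The Hecke operators move the cusps of $Y$, so the usual $q$-expansion argument for formal immersion is not available. We use instead that each $\kappa$ occurs with large multiplicity. The structure behind this is the familiar restriction of the Weil representation to a non-split torus; see \cite{Ge}.

\begin{lem}\label{le:imm}
Fix $a\in\F_p^\times$ and a place $\lambda$ of $\Qbar$ of residue characteristic greater than $p+1$. For all but at most nine non-trivial admissible $\kappa$, there is a $\lambda$-integral $\Phi$ satisfying the hypotheses of Proposition \ref{pr:eigen} such that $\sum_{u\in\OO^\times}u\,\Phi(u,a)$ is a $\lambda$-unit.
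\end{lem}

\begin{proof}
We consider functions supported on $k\times\{a\}$, and omit $a$ from the notation. Let $\{\alpha,\beta\}=a^{-1}\Tr(\delta\alpha\bar\beta)$, an alternating form. For $z=u+v\delta$ with $v\neq0$, formula \eqref{eq:weil} becomes
\[
A_z\Phi(\beta)=-\frac1p\sum_{\alpha\in k}
\ee\Bigl(\frac{u\,\N\alpha}{av}-\{\alpha,\beta\}\Bigr)\Phi(\beta+\alpha).
\]
This operator has trace $-p$. So for $\kappa\neq1$ the $\kappa$-eigenspace $V_\kappa$ has dimension $(p^2+p)/(p+1)=p$. The formula also shows that $A_z$ commutes with the operators
\[
L_\gamma\Phi(\beta)=\ee(\{\gamma,\beta\})\Phi(\beta+\gamma)\qquad(\gamma\in k).
\]
The projectors onto the $V_\kappa$ are $\lambda$-integral. Hence the reductions $\bar V_\kappa$ of their integral lattices have dimension $p$, are linearly independent, and are stable under the $L_\gamma$.

Let $\Phi_1\in V_\kappa$ be integral, and put $\Phi=\sum_{b\in B}m(b)^*\Phi_1=\sum_{b\in B}\kappa(b)U_b\Phi_1$. This function satisfies the hypotheses of Proposition \ref{pr:eigen}. Up to a factor $3$ when $d=3$, the sum in the statement is
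\[
\sum_{b\in B}\kappa(b)\bigl(\Phi_1(b)-\Phi_1(-b)\bigr).
\]
Suppose this functional vanishes on $\bar V_\kappa$. Applying it to $L_\gamma\Phi_1$ gives, for each $\gamma\in k$, a linear relation among the values of $\Phi_1\in\bar V_\kappa$ on $\gamma\pm B$. Its coefficients are non-zero, and they depend on $\kappa$ only through $\kappa|_B$.

If $B$ has a generator $b\neq1$, then $\pm B=\{\pm1,\pm b,\pm(1+b)\}$. If $B$ is trivial, choose any $b\notin\F_p$. Write the elements of $k$ as $i+jb$ with $0\leq i,j<p$. In either case the relations express each value with $i,j\geq2$ in terms of values with smaller $i+j$. So their solution space has dimension at most $4p-4$, and it contains at most three of the $\bar V_\kappa$. There are at most three possibilities for $\kappa|_B$.
\end{proof}

For an admissible $\kappa$ and a real primitive Dirichlet character $\chi$ of conductor $f\mid D$, define a Hecke character of $F$ by
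\[
\Psi_{\kappa,\chi}((\alpha))=\Bigl(\frac{\alpha}{\delta}\Bigr)\chi(\N\alpha)\,\kappa(\alpha)^{-1}\alpha
\qquad(\alpha\text{ prime to }\delta fp).
\]
It equals $\Psi\xi^{-1}$, where $\xi=(\kappa\circ z_0)\chi$.

\begin{prop}\label{pr:analytic}
Suppose $p>10^4\Delta^2$. There is a sign $s_1$, depending only on $d$ and $p$, with the following property. For each $\chi$ as above, at least ten non-trivial admissible $\kappa$ with $\kappa(\delta)=s_1\chi(-1)$ satisfy $L(\Psi_{\kappa,\chi},1)\neq0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{pr:cm}, granting Proposition \ref{pr:analytic}]
Suppose that $E$ has potentially multiplicative reduction above $\ell$. By Lemma \ref{le:local}(a), $\ell$ splits in $K$ and $\ell\geq2p-1$. At one of the two primes above $\ell$, the group $H$ consists of the $d$th roots of unity in the Tate parametrization. Extend that prime to a place $\lambda$ of $\Qbar$.

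In defining $P$, take $x=e^{2\pi i/d}$ and $y_2=e^{2\pi i/p}$ in this parametrization. Then $y_1=q^a$ for some $a\in\F_p^\times$ and some $p$th root $q$ of the Tate parameter. Thus $P$ is the point with coordinate $q$ in the residue disc of the cusp $[i\infty,a]$. By Lemma \ref{le:local}(a) again, $v_\lambda(q)\geq v_\lambda(\ell)$.

Since $K$ is real, $\chi_E$ and $\chi_E\chi_K$ have the same parity, and both have conductor dividing $D$. Put $s=s_1\chi_E(-1)$. Let $\chi$ be $\chi_E$ if $s=s_0$, and $\chi_E\chi_K$ otherwise. By Proposition \ref{pr:analytic} there is a $\kappa$ with $\kappa(\delta)=s$ and $L(\Psi_{\kappa,\chi},1)\neq0$ which is not among the exceptions in Lemma \ref{le:imm}. Take $\Phi$ as in that lemma.

A theorem of Rubin \cite[Theorem 11.1]{Ru} states that if $\xi$ is a character of $G_F$ of finite order and $L(\Psi\xi^{-1},1)\neq0$, then the $\xi$-eigenspace of $E_0(\Qbar)\otimes_\OO\Qbar$ is zero. By Proposition \ref{pr:eigen}, therefore, $\phi_\Phi(P)=0$.

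Both $Y$ and $E_0$ have good reduction at $\lambda$. So on the residue disc the $\lambda$-adic logarithm of $\phi_\Phi$ is the formal primitive of $\omega_\Phi$, and we obtain
\[
\sum_{n\geq1}\frac{c_n}{n}q^n=0,\qquad c_n=\sum_{\N\alpha=n}\alpha\,\Phi(\alpha,a).
\]
The $c_n$ are integral and $c_1$ is a unit. The first term thus has smaller valuation than all the others, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:analytic}]
Let $\kappa\neq1$. Then $\Psi_{\kappa,1}$ has conductor $\delta p$, and it gives a newform of weight $2$, level $(dp)^2$ and trivial character. Its root number is a constant multiple of a Gauss sum \cite[\S3.3]{Mi}. The product of the conductor and the different is generated by the rational integer $dp$, so this Gauss sum depends on $\kappa$ only through the factor
\[
\sum_{x\in k^\times}\kappa(x)^{-1}\ee(\Tr x)=p\,\kappa(\delta).
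\]
The equality follows by summing over $\F_p$-lines. So the root number is $s_1\kappa(\delta)$, with $s_1$ independent of $\kappa$. Twisting by $\chi$ multiplies it by $\chi(-d^2p^2)=\chi(-1)$.

Put $Q=dfp$ and $t=|\OO^\times|$. Let $\KK$ be the set of admissible $\kappa$ with $\kappa(\delta)=s_1\chi(-1)$, which has $(p+1)/t$ elements. Define
\[
S(\kappa)=\sum_{(\ic{a},Q)=1}\frac{\Psi_{\kappa,\chi}(\ic{a})}{\N\ic{a}}e^{-2\pi\N\ic{a}/Q}.
\]
For non-trivial $\kappa\in\KK$ the functional equation gives $L(\Psi_{\kappa,\chi},1)=2S(\kappa)$. Distinct elements of $\OO$ are at distance at least $1$, so at most $8X/t$ non-zero ideals have norm at most $X$. Therefore
\begin{equation}
|S(\kappa)|\leq\sum_{\ic{a}}\frac{e^{-2\pi\N\ic{a}/Q}}{\sqrt{\N\ic{a}}}\leq\frac8t\sqrt{Q/2}.
\label{eq:upper}
\end{equation}

Now average $S(\kappa)$ over $\KK$. An ideal survives only if it has a generator $(x+y\delta)/2$ with $p\mid xy$. Since it is prime to $\delta$, it is either generated by a rational integer or has norm at least $p^2/4$. By the second inequality of \eqref{eq:upper}, with $2Q$ in place of $Q$, the ideals of such large norm contribute at most $4\sqrt Q\,e^{-\pi p/(4\Delta)}<1/p$. So the average is within $1/p$ of
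\[
\Sigma=\sum_{n\geq1}\frac{\chi_1(n)}{n}e^{-2\pi n^2/Q},
\]
where $\chi_1$ is the character of $F$, regarded modulo $df$.

The partial sums of $\chi_1$ are at most $df/2$ in absolute value. The function $(1-e^{-2\pi x^2/Q})/x$ first increases and then decreases, and it is bounded by $\sqrt{2\pi/Q}$. Partial summation gives
\[
|\Sigma-L(1,\chi_1)|\leq\sqrt{2\pi df/p}<0.03\,\Delta^{-1/2}.
\]
By the class number formula, and because $\varphi(f)\geq\sqrt f$ for a conductor $f$,
\[
L(1,\chi_1)\geq\frac{2\pi}{t\sqrt d}\cdot\frac{\varphi(f)}{f}\geq\Delta^{-1/2}.
\]
The average therefore has absolute value at least $0.9\,\Delta^{-1/2}$. Comparing with \eqref{eq:upper}, we see that $S(\kappa)\neq0$ for at least $\sqrt p/(7\Delta)>14$ characters in $\KK$. At most one of them is trivial.
\end{proof}

We now drop the standing assumptions on $E$ and $p$.

\begin{thm}\label{th:main}
Let $K$ be a real quadratic field of discriminant $D$. Let $d$ be a square-free positive integer, prime to $D$, with a prime factor congruent to $3$ mod $4$, and suppose that \eqref{eq:list} holds. Let $h$ be the largest class number of an imaginary quadratic field whose discriminant divides $dD$. If $p>(dD)^{8h}$ is prime and $E/K$ is a $\Q$-curve of degree $d$, then either $\Prho$ is surjective or $E$ has potentially good reduction away from $6$.
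\end{thm}

\begin{proof}
Curves with complex multiplication have potentially good reduction everywhere. So suppose that $E$ has none, and that $\Prho$ is not surjective. Since $p\nmid D$, the determinant of $\rho$ maps $G_K$ onto $\F_p^\times$, and the image of $\Prho$ is not $\mathrm{PSL}_2(\F_p)$. By Dickson's classification \cite[\S2]{Se}, it lies in a Borel subgroup, in the normalizer of a Cartan subgroup, or in a copy of $A_4$, $S_4$ or $A_5$.

Over a quadratic field the last three cannot occur for $p>61$; see \cite[\S1.1]{LF}. Propositions 3.2 and 3.4 of \cite{E} hold over every quadratic field. They show that if $p>13$, $p\nmid d$, and the image lies in a Borel subgroup or in the normalizer of a split Cartan subgroup, then $E$ has potentially good reduction away from $6$.

In the remaining case Section 2 applies, and $h_F\leq h$. By Proposition \ref{pr:field} and \eqref{eq:list}, $d$ is prime and $F=\Q(\sqrt{-d})$ has class number one. Since $\Delta^8>10^4\Delta^2$, Proposition \ref{pr:cm} finishes the proof.
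\end{proof}

\begin{rem}
The class number enters only through Proposition \ref{pr:field}, and in examples it is better to use Lemma \ref{le:class} directly. Take $K=\Q(\sqrt{13})$ and $d=3$, so that $F$ is $\Q(\sqrt{-3})$ or $\Q(\sqrt{-39})$. In the second field a prime above $2$ has order $4$ in the class group, so Lemma \ref{le:class} excludes that field for $p>9\cdot6^8$. Proposition \ref{pr:cm} deals with the first field for $p>10^4\cdot39^2$. Both bounds are below $1.6\cdot10^7$.
\end{rem}

\begin{rem}
If $d$ is not one of $3,7,11,19,43,67,163$, the proof gives more. Under the hypotheses of Theorem \ref{th:main}, no non-CM $\Q$-curve of degree $d$ over $K$ has image in the normalizer of a non-split Cartan subgroup, whatever its reduction.
\end{rem}

\end{document}
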